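\documentclass[10pt]{article}
\usepackage[a4paper,left=33mm,right=33mm,top=32mm,bottom=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Wt}{\widetilde{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\capa}{cap}

\title{Lipschitz subdomains with fractal edges in iterative substructuring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the polylogarithmic bound for the BDDC and FETI-DP methods,
which in the plane holds for uniform subdomains, fails in three dimensions even for
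uniformly Lipschitz subdomains. For every $s<3/2$ we divide a cube into three
Lipschitz domains whose common edge has Hausdorff dimension greater than $s$. On
polyhedral versions of these partitions the BDDC condition number and the largest
FETI-DP eigenvalue for the Laplacian grow at least like $(H/h)^{s-1}$, for every
local scaling and every coarse space of bounded dimension. We also identify the
quantity that replaces the logarithm: for each individual partition into uniform
domains, the condition number of a BDDC method with one constraint per interface
class is comparable to the best constant in a trace inequality for a measure
attached to the partition. For Lipschitz subdomains this constant is at most
$C(H/h)^{1-\gamma}$ with some $\gamma>0$.
\end{abstract}

\section{Introduction}

An iterative substructuring method solves a finite element problem by combining
independent solves on subdomains with a small coarse problem. Its efficiency is
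measured by the condition number $\kappa$ of the preconditioned operator. For the
FETI-DP method, \cite{Farhat}, and the BDDC method, \cite{Dohrmann}, the basic
estimate is
\begin{equation}\label{E:polylog}
\kappa\le C\,\bigl(1+\log(H/h)\bigr)^2,
\end{equation}
where $H$ is the size of the subdomains and $h$ that of the elements,
\cite{KWD,MD,MT,TW}. Its proof has three ingredients: a Poincar\'e inequality on
each subdomain, an extension operator from a subdomain to its neighbors, and a bound
for the energy needed to split a function into pieces carried by single faces and
edges. The classical theory obtains all three by assuming that each subdomain is a
union of a few shape regular coarse elements.

Subdomains produced by mesh partitioners are not of this kind. In the plane,
Klawonn, Rheinbach and Widlund \cite{KRW} proved \eqref{E:polylog} for subdomains
that are merely uniform domains in the sense of Jones \cite{Jones} and have
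boundedly many edges, and Dohrmann, Klawonn and Widlund \cite{DKW} analyzed
overlapping Schwarz methods on John subdomains. The three-dimensional theory was left
incomplete in \cite{KRW}. It is discussed further in Widlund's survey
\cite{Widlund}, which sets the goal of describing convergence rates by a few
geometric parameters of the subdomains. The most modest form of this problem asks
whether \eqref{E:polylog} holds in three dimensions with a constant that depends only
on the Lipschitz character of the subdomains and on the regularity of the mesh. To
our knowledge this question has remained open.

Here we answer it in the negative. The obstruction is geometric. One might expect
that three Lipschitz domains which fill a cube meet along a curve of finite length.
Theorem~\ref{T:partition} shows that the dimension of their common edge can exceed
any number below $3/2$, so that the edge has positive Newtonian capacity. The
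construction is explicit, and each of its finite stages consists of three polyhedra,
with Lipschitz character independent of the stage, that are resolved by a rescaled
copy of one periodic mesh. Our main result, Theorem~\ref{T:failure}, says that on
these partitions $\kappa$ grows like a power of $H/h$, with an exponent as close to
$1/2$ as we wish. This happens for the Laplacian and for every local scaling,
including the deluxe scaling. An adaptive choice of constraints restores
\eqref{E:polylog} only if their number is of larger order than $H/h$, that is, larger
than the entire wire basket of a regular partition.

Since the shapes of the single subdomains do not decide whether \eqref{E:polylog}
holds, we then ask what does. In Definition~\ref{D:junction} we attach to a partition
a \emph{junction measure}, built from the distance to the third nearest subdomain,
and the best constant $\Lambda$ in the trace inequality for this measure.
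Theorem~\ref{T:twosided} gives $\kappa\le C\Lambda$ for all partitions into uniform
domains of comparable size, with one constraint per interface class and independently
of jumps in the coefficients. It also gives $\kappa\ge c\Lambda$ for the Laplacian
with natural boundary conditions, provided that the mesh resolves the faces. In that
setting a capacitary condition on the partition is therefore necessary and sufficient
for \eqref{E:polylog}. A compactness argument shows that
$\Lambda\le C(H/h)^{1-\gamma}$ for Lipschitz partitions. Hence the worst exponent
over all Lipschitz characters lies between $1/2$ and $1$; we do not determine it.

Lower bounds of logarithmic order for regular three-dimensional partitions were
proved in \cite{BH}, and overlapping Schwarz methods on three-dimensional Lipschitz
subdomains are studied in \cite{DW}. For deluxe scaling and adaptive coarse spaces we
refer to \cite{MSS,PD}. The combinatorial pattern behind Theorem~\ref{T:partition},
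and with it the number $3/2$, is that of the long $2$-increasing sequences of triples
in the work of Loh \cite{Loh} and of Gowers and Long \cite{GL}. Our upper bound
follows the algebraic scheme of \cite{KWD,MD}, and the use of Jones' theorem in this
scheme is due to \cite{KRW}. We compose Jones' operator with a trace inequality for a
general measure, keeping constants uniform over a class of domains, as is done in
\cite{HRT}. The general lower bound uses the method of disjoint annuli of Korevaar
\cite{Korevaar} and of Grigor'yan, Netrusov and Yau \cite{GNY}.

We proceed in the following order. Section~\ref{S:partitions} contains the
construction of Lipschitz partitions with fractal edges, Theorem~\ref{T:partition}.
In Section~\ref{S:measures} we define junction measures and prove their scaling
property for Lipschitz partitions, Proposition~\ref{P:scaling}.
Section~\ref{S:operators} provides extension and cut-off estimates for finite element
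functions. In Section~\ref{S:condition} we describe the methods and prove
Theorems~\ref{T:failure} and~\ref{T:twosided}.

We write $B(x,r)$ for open balls in $\R^3$, $|A|$ for the Lebesgue measure of $A$,
$v_A$ for the mean of $v$ over $A$, and $\|\cdot\|_A$ for the norm of $L^2(A)$, with
the subscript omitted if $A=\R^3$. The standard basis is $e_1,e_2,e_3$, and
$\one=(1,1,1)$. Unless stated otherwise, $c$ and $C$ are positive constants that
depend only on the parameter $\varepsilon$ introduced below.

\section{Lipschitz partitions with fractal edges}\label{S:partitions}

Let $0<\varepsilon<1$. Following \cite{Jones}, we call a domain $\Omega\subset\R^3$
an \emph{$(\varepsilon,\infty)$-domain} if any two points $x\neq y$ of $\Omega$ are
joined in $\Omega$ by a curve of length at most $|x-y|/\varepsilon$ whose points $z$
satisfy $d(z,\partial\Omega)\ge\varepsilon|x-z||y-z|/|x-y|$. Throughout, $D$ is a
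bounded, open, convex polyhedron.

\begin{definition}\label{D:partition}
A \emph{partition} of $D$ is a finite family of at least two pairwise disjoint
domains $\Omega_1,\Omega_2,\ldots\subset D$ whose closures cover $\overline D$. Let
$H>0$.
\begin{enumerate}
\item[(i)] The partition is \emph{$\varepsilon$-uniform at scale $H$} if each
$\Omega_i$ is an $(\varepsilon,\infty)$-domain with
$\varepsilon H\le\diam\Omega_i\le H$.
\item[(ii)] It is \emph{$\varepsilon$-Lipschitz at scale $H$} if, in addition, each of
the sets $D,\Omega_1,\Omega_2,\ldots$ coincides, in every ball of radius
$\varepsilon H$ centered on its boundary, with a rotated open epigraph of a function
with Lipschitz constant at most $1/\varepsilon$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:standard}
We use the following standard facts.
\begin{enumerate}
\item[(i)] A domain of diameter at most $H$ that satisfies the graph condition in
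Definition~\ref{D:partition}~(ii) is an $(\varepsilon',\infty)$-domain, with
$\varepsilon'$ depending only on $\varepsilon$.
\item[(ii)] In an $\varepsilon$-uniform partition, $\Omega_i\cap B(x,r)$ contains a
ball of radius $cr$ whenever $x\in\overline\Omega_i$ and $r\le10H$. To see this,
follow a curve as above from a point near $x$ to a distant point. Consequently a ball
of radius $10H$ meets at most $C$ subdomains.
\item[(iii)] In an $\varepsilon$-uniform partition, each $w\in H^1(\Omega_i)$ with
mean zero has an extension $v\in H^1(\R^3)$ with
$\|\nabla v\|\le C\|\nabla w\|_{\Omega_i}$. After scaling to $H=1$ this follows from
\cite[Theorem 1]{Jones} and the Poincar\'e inequality on John domains,
\cite{Bojarski}.
\end{enumerate}
\end{remark}

Let $Q=[-1,1]^3$ and consider the three open convex wedges
\[
\Sigma_i=\{x\in\R^3:\ x_i>x_j\text{ for both }j\ne i\},\qquad i=1,2,3.
\]
They are disjoint, their closures cover $\R^3$, and they are invariant under positive
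dilations and under translations along their common edge $\R\one$. Given maps
$S_1,\dots,S_N$ and a word $\alpha=(a_1,\dots,a_n)$ of length $|\alpha|=n$, we write
$S_\alpha=S_{a_1}\circ\dots\circ S_{a_n}$.

\begin{theorem}\label{T:partition}
Let $D=(-2,2)^3$, $H=7$ and $1\le s_0<3/2$. There are $\varepsilon>0$, integers
$N,K\ge2$ with $s:=\log N/\log K>s_0$, maps $S_a(y)=p_a+y/K$, $1\le a\le N$, that send
$Q$ to pairwise disjoint subcubes of $[-\frac18,\frac18]^3$, and a $\Z^3$-periodic
conforming tetrahedral mesh $\mathcal T_0$ of $\R^3$ with the following properties.
For every integer $n\ge0$ there is a partition $\Omega_1^n,\Omega_2^n,\Omega_3^n$ of
$D$, $\varepsilon$-Lipschitz at scale $H$, such that
\begin{enumerate}
\item[(i)] $\overline{\Omega_i^n}\cap S_\alpha(Q)=S_\alpha(\overline\Sigma_i\cap Q)$
for $i=1,2,3$ and $|\alpha|=n$;
\item[(ii)] the sets $\overline{\Omega_i^n}$ and the cubes $S_\alpha(Q)$,
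$|\alpha|\le n$, are unions of elements of the mesh $K^{-n}\mathcal T_0$.
\end{enumerate}
Moreover, $D$ has a partition into three Lipschitz domains for which
$\partial\Omega_1\cap\partial\Omega_2\cap\partial\Omega_3$ has Hausdorff dimension at
least $s$.
\end{theorem}

The subdomains will be preimages of the wedges. We call a continuous map
$F:\R^3\to\R^3$ \emph{admissible} if $F(x)=x$ outside $Q$, if $F$ is affine with
rational coefficients on each cell of a finite arrangement of rational planes, and if
its Jacobian matrix $A$ on each cell satisfies
\begin{equation}\label{E:admissible}
Ae_i\in\Sigma_i,\qquad i=1,2,3.
\end{equation}
A \emph{window} of $F$ is a map $T(y)=p+\Delta y$, with $p$ rational and $\Delta$
diagonal with positive rational entries, such that $T(Q)\subset Q$ and
\[
F(T(y))=\beta\one+\tau y,\qquad y\in Q,
\]
for some rational $\beta$ and $\tau>0$. Windows are called disjoint if the boxes
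$T(Q)$ are. We can \emph{insert} a second admissible map $F'$ into a window by
replacing $F$ with $\beta\one+\tau F'\circ T^{-1}$ on $T(Q)$. The result is continuous
because $F'$ is the identity on $\partial Q$. It is admissible because multiplying the
columns of $A$ by positive numbers preserves \eqref{E:admissible}. If $T'$ is a window
of $F'$, then $T\circ T'$ is a window of the new map.

\begin{lemma}\label{L:generator}
Let $q\ge1$ be an integer and $m=8q+1$. There is an admissible map $F_1$ with
$N=(2q+1)^3$ disjoint windows $S_a(y)=p_a+y/K$, where $K=512m^2$ and
$S_a(Q)\subset[-\frac18,\frac18]^3$.
\end{lemma}

\begin{proof}
Let $\psi:\R\to\R$ be the continuous staircase that equals $j/m$ for
$|t-j/m|\le1/(8m)$, $j\in\Z$, and is affine between these intervals. Its slopes are
$0$ and $4/3$. With $k(x)=\frac12(1-\max_i|x_i|)_+$, define
\[
g(x)=\med\Bigl\{x_3-k(x),\ \ \psi\Bigl(\frac{x_1+x_2}2\Bigr)+\frac{x_3}m,\ \
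x_3+k(x)\Bigr\},
\]
where $\med$ is the middle one of three numbers. Each of the three functions is
piecewise affine with rational coefficients, has derivatives at most $2/3$ in $x_1$
and $x_2$, and has derivative at least $1/m$ in $x_3$. So the same is true of $g$, and
$g(x)=x_3$ outside $Q$. The Jacobian matrix of $F^{(3)}(x)=(x_1,x_2,g(x))$ has columns
\[
(1,0,\partial_1g)\in\Sigma_1,\qquad(0,1,\partial_2g)\in\Sigma_2,\qquad
(0,0,\partial_3g)\in\Sigma_3,
\]
hence $F^{(3)}$ is admissible.

On $[-\frac18,\frac18]^3$ we have $k\ge\frac7{16}$, while the second function in the
median differs from $x_3$ by at most $\frac43\cdot\frac18+\frac18<\frac7{16}$. There
$g$ equals this second function. For $|j|\le q$ the maps
\[
T_j(y)=\Bigl(\frac jm+\frac{y_1}{8m},\ \frac jm+\frac{y_2}{8m},\ \frac{y_3}8\Bigr)
\]
send $Q$ to disjoint boxes in $[-\frac18,\frac18]^3$, and
$F^{(3)}(T_j(y))=\frac jm\one+\frac1{8m}y$ on $Q$. Thus $F^{(3)}$ has $2q+1$ disjoint
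windows, which contract the third coordinate by the factor $8$ and the other two by
$8m$.

Conjugating with permutations of the coordinates gives admissible maps $F^{(2)}$ and
$F^{(1)}$ for which the second, respectively the first, coordinate is the
distinguished one. Insert $F^{(2)}$ into each of the windows $T_j$, and then $F^{(1)}$
into each of the resulting $(2q+1)^2$ windows. We obtain $(2q+1)^3$ disjoint windows
that contract every coordinate by $8\cdot8m\cdot8m=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:partition}]
In Lemma~\ref{L:generator} we have $\log N/\log K\to3/2$ as $q\to\infty$, and we fix
$q$ so that $s>s_0$. Let $F_0$ be the identity, and obtain $F_{n+1}$ by inserting
$F_n$ into all the windows $S_a$ of $F_1$. Then $F_n$ is admissible and has the windows
$S_\alpha$, $|\alpha|=n$. Put
\[
U_i^n=F_n^{-1}(\Sigma_i),\qquad\Omega_i^n=U_i^n\cap D.
\]

Since the linear part of $S_a$ is a multiple of the identity, every Jacobian matrix of
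$F_n$ is a positive multiple of one of the finitely many Jacobian matrices of $F_1$. By
\eqref{E:admissible} there is an open circular cone $C_i$ with axis $e_i$, independent
of $n$, that all these matrices map into $\Sigma_i$. A segment consists of finitely
many pieces on which $F_n$ is affine, so $F_n(x+\xi)-F_n(x)\in\Sigma_i$ for all
$x\in\R^3$ and $\xi\in C_i$. As $\overline\Sigma_i+\Sigma_i\subset\Sigma_i$, we get
\begin{equation}\label{E:cone}
F_n^{-1}(\overline\Sigma_i)+C_i\subset U_i^n.
\end{equation}
In particular $\overline{U_i^n}=F_n^{-1}(\overline\Sigma_i)$. Therefore the closures of
the three disjoint open sets $U_i^n$ cover $\R^3$, and (i) follows from the definition
of a window.

By \eqref{E:cone}, $U_i^n$ is the open epigraph, in the direction $e_i$, of a function
$\varphi_i^n$ on $\R^2$ whose Lipschitz constant is bounded independently of $n$.
Outside $Q$ the set $\Omega_i^n$ agrees with the convex polyhedron $\Sigma_i\cap D$. A
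ball of radius $1/2$ either lies in $D$ or misses $Q$, so the graph condition holds
with some $\varepsilon$ independent of $n$. Each point of $\Omega_i^n$ can be moved
within $\Omega_i^n$, in the direction $e_i$, into the convex set
$\Sigma_i\cap D\cap\{x_i>1\}$. Hence $\Omega_i^n$ is connected, and
Remark~\ref{R:standard}~(i) shows that the partition is $\varepsilon$-Lipschitz after
$\varepsilon$ is decreased.

To prove (ii), note that $\partial Q$, $\partial D$, $\partial\Sigma_i$ and
$\partial U_i^1$ lie in finitely many planes $\{\nu\cdot x=t\}$, with $t$ rational and
$\nu$ in a finite set $\mathcal N\subset\Z^3$ that contains $e_1,e_2,e_3$. Let $b$ be a
common denominator of these numbers $t$ and of the coordinates of the points $p_a$.
Let $\mathcal P_n$ be the union of all planes $\{\nu\cdot x=t\}$ with $\nu\in\mathcal N$
and $t\in b^{-1}K^{-n}\Z$. Then $\mathcal P_n=K^{-n}\mathcal P_0$, and
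$\mathcal P_{n+1}$ contains both $\mathcal P_n$ and $S_a(\mathcal P_n)$. Since
\[
\partial U_i^{n+1}\subset\partial U_i^1\cup\bigcup_aS_a(\partial U_i^n\cup\partial Q),
\]
induction shows that $\mathcal P_n$ contains $\partial\Omega_i^n$ and the boundaries of
the cubes $S_\alpha(Q)$, $|\alpha|\le n$. The planes in $\mathcal P_0$ cut $\R^3$ into
a $\Z^3$-periodic face-to-face complex of bounded convex polyhedra, and we let
$\mathcal T_0$ be its barycentric subdivision.

Finally, along a subsequence the functions $\varphi_i^n$ converge uniformly. The
limiting open epigraphs are disjoint, their closures cover $\R^3$, and outside $Q$ they
agree with the wedges. As above they define a Lipschitz partition of $D$. By (i) the
points $S_\alpha(0)$, $|\alpha|=n$, lie on the graphs of all three functions
$\varphi_i^n$. So the three limiting graphs contain the self-similar set generated by
$S_1,\dots,S_N$. This set has dimension $s$ because the cubes $S_a(Q)$ are disjoint,
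\cite[Theorem 9.3]{Falconer}.
\end{proof}

\begin{remark}\label{R:Loh}
If $x\ne y$ lie in all three sets $\overline{U_i^n}$, then \eqref{E:cone} excludes
$x+te_i=y+t'e_j$ for $i\ne j$ and $t,t'\ge0$. Thus two coordinates of $y-x$ have the
same strict sign. Subsets of $\{1,\dots,K\}^3$ with this property are called
$2$-comparable in \cite{GL}. The three insertions in Lemma~\ref{L:generator}
correspond to the product example with $K^{3/2}$ points discussed in \cite{GL,Loh}.
\end{remark}

\section{Junction measures, scaling and trace inequalities}\label{S:measures}

We now consider an arbitrary partition that is $\varepsilon$-uniform at scale $H$, and
a number $0<h\le H$, which will later be the mesh size. We treat two boundary
conditions at once. In the \emph{natural case} the set of labels is
$I=\{1,2,\dots\}$, one for each subdomain. In the \emph{Dirichlet case} we add the
label $0$ and the set $\Omega_0=\R^3\setminus\overline D$.

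\begin{definition}\label{D:junction}
Let $\delta(x)$ be the third smallest of the numbers $d(x,\Omega_i)$, $i\in I$, with
$\delta=\infty$ if there are only two labels. The \emph{junction measure} of the
partition and its \emph{trace constant} are
\[
d\mu=\frac{\mathbf 1_D(x)\,dx}{(h+\delta(x))^2},\qquad
\Lambda=1+\max_{i\ge1}\ \sup_{0\ne v\in H^1(\R^3)}
\frac{\int_{\Omega_i}v^2\,d\mu}{\|\nabla v\|^2}.
\]
\end{definition}

When $\delta$ is finite it is $1$-Lipschitz, and it vanishes exactly where three of the
closed sets $\overline\Omega_i$ meet. It is also small where three of them come close
without meeting.

\begin{remark}\label{R:capacity}
By Maz'ya's capacitary inequality, \cite[Chapter 2]{Mazya}, $\Lambda-1$ lies between
$\sup\mu(A)/\capa(A)$ and four times this number. Here $A$ runs through the compact
sets of positive Newtonian capacity that lie in a single subdomain.
\end{remark}

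\subsection{Compactness and scaling for Lipschitz partitions}

Although edges of Lipschitz partitions can be fractal, they are uniformly thinner than
surfaces.

\begin{proposition}\label{P:scaling}
There is $\gamma\in(0,1)$, depending only on $\varepsilon$, such that every partition
that is $\varepsilon$-Lipschitz at scale $H$ satisfies
\begin{equation}\label{E:upreg}
\mu(B(x,r))\le Ch^{\gamma-1}r^{2-\gamma},\qquad x\in\R^3,\quad0<r\le H,
\end{equation}
and $\Lambda\le C(H/h)^{1-\gamma}$.
\end{proposition}

The proof rests on a porosity property, which we obtain by compactness.

\begin{lemma}\label{L:porous}
Let the partition be $\varepsilon$-Lipschitz at scale $H$. If $x\in\partial\Omega_i$
and $r\le\varepsilon H/4$, then $\delta(y)\ge cr$ for some
$y\in\partial\Omega_i\cap B(x,r)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of partitions, normalized so that $x=0$ and $r=1$, along
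which the supremum of $\delta$ over $\partial\Omega_i\cap B(0,1)$ tends to zero. Every
$\Omega_j$ that meets $B(0,2)$ has a boundary point there, because $0\notin\Omega_j$.
So it coincides in $B(0,2)$ with a rotated epigraph of a $1/\varepsilon$-Lipschitz
function. There are at most $C$ such sets. After relabeling and passing to a
subsequence, the rotations converge and the functions converge locally uniformly. The
limiting open epigraphs $U_j$ are pairwise disjoint in $B(0,2)$, we have
$0\in\partial U_i$, and each $y\in\partial U_i\cap B(0,1)$ lies on at least three of the
boundaries $\partial U_j$.

By Rademacher's theorem, each $\partial U_j$ has a tangent plane outside a set of zero
two-dimensional Hausdorff measure. Choose $y\in\partial U_i\cap B(0,1)$ outside all these
null sets. Then three disjoint sets have Lebesgue density $1/2$ at $y$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:scaling}]
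We may assume that $\delta$ is finite. Consider a piece of $\partial\Omega_i$ that is a
graph over a square of side $r\le cH$ in one of the charts. Apply Lemma~\ref{L:porous},
with radius $r/4$, at the point above the center. Since $\delta$ is $1$-Lipschitz, there
is an integer $J\ge2$, depending only on $\varepsilon$, such that $\delta\ge cr$ on the
graph over one of the $J^2$ congruent subsquares. Discard this subsquare and repeat the
argument in the others. Define $\gamma$ by $J^{2-\gamma}=J^2-1$. Stopping when the side
length is comparable to $t\le r$, we see that the part of the graph where
$\delta\le2t$ is covered by $C(r/t)^{2-\gamma}$ balls of radius $t$.

A point with $\delta\le t$ is within distance $t$ of a point of some
$\partial\Omega_i$, $i\ge1$, and at that point $\delta\le2t$. Boundedly many pieces as
above cover the boundaries inside $B(x,2r)$. Hence
\begin{equation}\label{E:volume}
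|\{\delta\le t\}\cap B(x,r)|\le Cr^{2-\gamma}t^{1+\gamma},\qquad0<t\le r\le H.
\end{equation}
For $r\ge h$, summation over $t=h,2h,4h,\ldots$ gives
\[
\mu(B(x,r))\le Cr+C\sum_{t\le r}r^{2-\gamma}t^{\gamma-1}\le Ch^{\gamma-1}r^{2-\gamma}.
\]
For $r<h$ we have $\mu(B(x,r))\le Cr^3h^{-2}$. This proves \eqref{E:upreg}.

By \eqref{E:upreg} the potential $u(x)=\int_{\Omega_i}(4\pi|x-y|)^{-1}d\mu(y)$ is at most
$C(H/h)^{1-\gamma}$. It is positive and of class $C^1$, and
$-\Delta u=\mu|_{\Omega_i}$. Testing with $v^2/u$, where $v\in C_c^\infty(\R^3)$, yields
\[
\int_{\Omega_i}\frac{v^2}u\,d\mu
=\int\Bigl(2\frac vu\nabla u\cdot\nabla v-\frac{v^2}{u^2}|\nabla u|^2\Bigr)dx
\le\|\nabla v\|^2.
\]
The bound for $\Lambda$ follows by density.
\end{proof}

\subsection{Almost extremal subspaces}

The next lemma will show that boundedly many linear constraints cannot reduce the trace
constant by more than a bounded factor.

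\begin{lemma}\label{L:subspace}
For every integer $k\ge1$ there are a label $i\ge1$ and a $k$-dimensional space
$V\subset H^1(\R^3)$ such that
\[
\int_{\Omega_i}v^2\,d\mu\ge\frac ck\,(\Lambda-1)\,\|\nabla v\|^2,\qquad v\in V.
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda>1$. Choose $i$ and $v_0$ with $\|\nabla v_0\|=1$ such that the
measure $d\nu=\mathbf 1_{\Omega_i}v_0^2\,d\mu$ has mass at least $(\Lambda-1)/2$. By
\cite[Theorem 1.1]{GNY}, for every finite non-atomic Borel measure $\nu$ on $\R^3$ there
are $k$ annuli $A_l=\{r_l\le|x-x_l|<R_l\}$, $0\le r_l<R_l$, such that
$\nu(A_l)\ge c\,\nu(\R^3)/k$ with an absolute constant $c$, and such that the enlarged
annuli $\{r_l/2\le|x-x_l|<2R_l\}$ are pairwise disjoint. Take radial Lipschitz functions
$0\le\chi_l\le1$ that equal $1$ on $A_l$, vanish outside the enlarged annulus and satisfy
$\|\nabla\chi_l\|_{L^3}\le C$. The inequalities of H\"older and Sobolev give
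$\|\nabla(\chi_lv_0)\|\le1+C\|v_0\|_{L^6}\le C$. The functions $\chi_lv_0$ are orthogonal
for both quadratic forms, so their span has the required property.
\end{proof}

\section{Extension and cut-off operators}\label{S:operators}

From now on $D$ carries a conforming tetrahedral mesh whose elements have diameter at
most $h\le H$ and contain balls of radius $\varepsilon h$. The partition is
$\varepsilon$-uniform at scale $H$, and each $\overline\Omega_i$, $i\ge1$, is a union of
elements. \emph{Finite element functions} are continuous and affine on each element.
Since $D$ is convex, the nodal basis functions are $C/h$-Lipschitz, so distinct nodes are
at least $ch$ apart.

For a node $x$ let $I(x)=\{i\in I:x\in\overline\Omega_i\}$. We call $x$ an
\emph{interface node} if $I(x)$ has at least two elements. In the Dirichlet case this
includes all nodes on $\partial D$. The \emph{classes} are the non-empty sets
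\[
G_L=\{x:I(x)=L\},\qquad L\subset I\setminus\{0\},\quad\#L\ge2.
\]
Those with $\#L=2$ are the \emph{faces}, and the others are the edges and vertices. A
finite element function on $\overline\Omega_i$ is \emph{discrete harmonic} if it
minimizes the Dirichlet integral among those with the same values at the interface
nodes. If $G=G_L$, $i\in L$ and $f$ is defined on $G$, then $\mathcal H_i^Gf$ denotes
the discrete harmonic function on $\overline\Omega_i$ that equals $f$ on $G$ and
vanishes at the other interface nodes.

For $v\in H^1(\R^3)$ let $\Pi v$ be the finite element function on $\overline D$ with
nodal values $v_{B(x,h)}$.

\begin{lemma}\label{L:extension}\mbox{}
\begin{enumerate}
\item[(i)] For $v\in H^1(\R^3)$ we have
$\|\nabla\Pi v\|_D^2+\int(v-\Pi v)^2d\mu\le C\|\nabla v\|^2$.
\item[(ii)] For each finite element function $w$ on $\overline\Omega_j$ there is a finite
element function $w^*$ on $\overline D$ such that $w^*-w$ is constant on
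$\overline\Omega_j$ and, for all $i\ge1$,
\[
\|\nabla w^*\|_D^2\le C\|\nabla w\|_{\Omega_j}^2,\qquad
\int_{\Omega_i}(w^*)^2\,d\mu\le C\Lambda\|\nabla w\|_{\Omega_j}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a finite element function $f$ satisfies
\begin{equation}\label{E:close}
|f(x)-v_{B(x,h)}|\le Ch^{-1/2}\|\nabla v\|_{B(x,h)}\qquad\text{at all nodes }x.
\end{equation}
Let $T$ be an element with vertex $x$, and let $B=B(x,2h)$. The Poincar\'e inequality on
$B$ gives $\max_T|f-v_B|\le Ch^{-1/2}\|\nabla v\|_B$, and therefore
$\|\nabla f\|_T^2+h^{-2}\|f-v\|_T^2\le C\|\nabla v\|_B^2$. These balls have bounded
overlap and $d\mu\le h^{-2}dx$, so
\begin{equation}\label{E:clement}
\|\nabla f\|_D^2+\int(f-v)^2\,d\mu\le C\|\nabla v\|^2.
\end{equation}
The choice $f=\Pi v$ gives (i).

For (ii) we may assume that $w$ has mean zero. Let $v$ be its extension from
Remark~\ref{R:standard}~(iii). Put $w^*=w$ at the nodes of $\overline\Omega_j$ and
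$w^*=\Pi v$ at the others. A node $x\in\overline\Omega_j$ is a vertex of an element
$T\subset\overline\Omega_j$, on which $v=w$ is affine. Both $|w(x)-v_T|$ and
$|v_T-v_{B(x,h)}|$ are bounded by the right-hand side of \eqref{E:close}. Thus
\eqref{E:clement} holds for $f=w^*$, and (ii) follows from the definition of $\Lambda$.
\end{proof}

The junction measure pays for the restriction of a function to a single class.

\begin{lemma}\label{L:cutoff}
If $G=G_L$ is a class, $i\in L$ and $f$ is a finite element function on $\overline D$,
then
\[
\|\nabla\mathcal H_i^Gf\|_{\Omega_i}^2\le C\|\nabla f\|_{\Omega_i}^2
+C\int_{\Omega_i}f^2\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $G'$ be the set of all other interface nodes. If it is empty, the claim is clear.
Otherwise put $\theta(x)=d(x,G')/(d(x,G)+d(x,G'))$. For $y\in G$ and $y'\in G'$ the sets
$I(y)$ and $I(y')$ are different and have at least two elements each, so their union has
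at least three. Hence $|x-y|+|x-y'|\ge\delta(x)$. This sum is also at least
$|y-y'|\ge ch$. It follows that $|\nabla\theta|\le C/(h+\delta)$.

On an element $T$ the function $h+\delta$ varies by at most a factor of $2$. For vertices
$x,y$ of $T$ we obtain
\[
|\theta(x)f(x)-\theta(y)f(y)|\le|f(x)-f(y)|+\frac{Ch\,|f(y)|}{h+\delta(y)}.
\]
Since $h^3\max_Tf^2\le C\|f\|_T^2$, the nodal interpolant of $\theta f$ has Dirichlet
integral at most $C\|\nabla f\|_T^2+C\int_Tf^2d\mu$ on $T$. It has the same interface
values as $\mathcal H_i^Gf$, so summing over $T\subset\overline\Omega_i$ proves the lemma.
\end{proof}

\section{Condition numbers for BDDC and FETI-DP}\label{S:condition}

We consider the finite element discretization of $-\operatorname{div}(\rho\nabla u)$ on
$D$, where $\rho$ equals a constant $\rho_i>0$ on $\Omega_i$, and use the formulation of
the methods in \cite{MS}. Let $W_i$ be the space of discrete harmonic functions on
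$\overline\Omega_i$, required to vanish on $\partial D$ in the Dirichlet case. On
$W=\prod_{i\ge1}W_i$ we have the energy
\[
a(w)=\sum_i\rho_i\|\nabla w_i\|_{\Omega_i}^2.
\]
Let $\Wh\subset W$ be the subspace of continuous functions. A method is specified by two
choices. The first is a space $\Wh\subset\Wt\subset W$, defined by the \emph{primal
constraints}, on which $a$ is positive definite. In the natural case this and the
spectral notions below are understood modulo global constants. The second choice is the
\emph{scaling}, a linear projection $E$ of $W$ onto $\Wh$. We call $E$ \emph{local} if
$Ew$ vanishes on a class $G_L$ whenever $w_i=0$ for all $i\in L$. The multiplicity,
coefficient, stiffness and deluxe scalings are local.

Let $E^*:\Wh\to\Wt$ be the adjoint of $E|_{\Wt}$ with respect to $a$. The preconditioned
BDDC operator is $EE^*$. We write $\lambda_{\min}$ and $\lambda_{\max}$ for its extreme
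eigenvalues, and $\kappa=\lambda_{\max}/\lambda_{\min}$. One has $\lambda_{\min}\ge1$,
and the corresponding FETI-DP operator with the Dirichlet preconditioner has the same
eigenvalues, except possibly for the eigenvalue $1$, \cite[Theorems 4.1 and 4.2]{MS}; see
also \cite{MDT}. The number $\lambda_{\max}$ is the squared norm of $E|_{\Wt}$. With
$R=E^*(EE^*)^{-1}$ we thus have
\begin{equation}\label{E:abstract}
a(Ew)\le\lambda_{\max}\,a(w),\qquad ERu=u,\qquad a(Ru)\le\lambda_{\min}^{-1}\,a(u)
\end{equation}
for all $w\in\Wt$ and $u\in\Wh$.

\subsection{Failure of the polylogarithmic bound}

We apply this to the partitions of Theorem~\ref{T:partition}, with the meshes
$K^{-n}\mathcal T_0$ and $h=2K^{-n}$. After $\varepsilon$ is decreased, the standing
assumptions of Section~\ref{S:operators} hold for all $n$.

\begin{theorem}\label{T:failure}
Let $1\le s_0<3/2$, and let $s>s_0$ and $\Omega_1^n,\Omega_2^n,\Omega_3^n$ be as in
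Theorem~\ref{T:partition}. Consider the Dirichlet case with $\rho\equiv1$. There is
$c>0$, depending only on $s_0$, such that for every $n$, every local scaling $E$ and
every space $\Wt$ of codimension $M$ in $W$,
\begin{equation}\label{E:failure}
\lambda_{\max}\ \ge\ \kappa\ \ge\ c\left(\frac{(H/h)^s}{M+1}\right)^{1-1/s}.
\end{equation}
In particular, if $M$ stays bounded, then the BDDC condition number and the largest
FETI-DP eigenvalue grow at least like $(H/h)^{s-1}$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on the objects fixed in Theorem~\ref{T:partition}. Let
$l\ge0$ be the least integer with $N^l>3M$, so that $N^l\le3N(M+1)$. Since $N=K^s$ and
$H/h$ is comparable to $K^n$, it suffices to prove
\begin{equation}\label{E:goal}
\kappa\ge c\,(N/K)^{n-l}.
\end{equation}
This is trivial for $l\ge n$, so let $l<n$.

Let $\zeta(y)=\min\{1,\,2(1-\max_i|y_i|)_+\}$. For $|\alpha|=l$ let $v_\alpha$ be the
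nodal interpolant of $\zeta\circ S_\alpha^{-1}$. By Theorem~\ref{T:partition}~(ii) it is
supported in $S_\alpha(Q)$ and equals $1$ on the $N^{n-l}$ cubes of generation $n$
contained in $S_\alpha(Q)$. The supports are disjoint, so
$v=\sum_\alpha t_\alpha v_\alpha$ satisfies
$\|\nabla v\|_D^2\le CK^{-l}\sum_\alpha t_\alpha^2$.

Let $u\in\Wh$ have the same interface values as $v$, and split
$Ru=w^{(1)}+w^{(2)}+w^{(3)}$, where only the $i$-th component of $w^{(i)}\in W$ is
non-zero. The requirement that all three $w^{(i)}$ belong to $\Wt$ amounts to at most $3M$
linear conditions on the $N^l$ coefficients $t_\alpha$. We choose the coefficients so that
it holds and $\sum_\alpha t_\alpha^2=1$. By \eqref{E:abstract} the functions
$z_i=Ew^{(i)}$ satisfy $z_1+z_2+z_3=u$ and
\begin{equation}\label{E:split}
\sum_{i=1}^3\|\nabla z_i\|_D^2\le\lambda_{\max}\,a(Ru)\le\kappa\,a(u)\le C\kappa K^{-l}.
\end{equation}

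Now let $P=S_\beta(Q)\subset S_\alpha(Q)$ with $|\beta|=n$. By
Theorem~\ref{T:partition}~(i), the corner $S_\beta(\one-2e_i)$ of $P$ is a node of the
face shared by the two subdomains other than $\Omega_i^n$. Since $E$ is local, $z_i$
vanishes there. The cube $P$ has diameter at most $Ch$ and is a union of elements, each of
volume at least $ch^3$. Therefore
\[
\max_Pz_i^2\le Ch^{-1}\|\nabla z_i\|_P^2,\qquad i=1,2,3.
\]
The corner $S_\beta(\one)$ is an interface node as well, and there
$z_1+z_2+z_3=v=t_\alpha$. Hence $t_\alpha^2\le CK^n\sum_i\|\nabla z_i\|_P^2$. Summing over
all the disjoint cubes $P$ and using \eqref{E:split}, we get
$N^{n-l}\le C\kappa K^{n-l}$, which is \eqref{E:goal}.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] By \eqref{E:failure}, the bound \eqref{E:polylog} can hold on these partitions
only if $M+1\ge c(H/h)^s(1+\log(H/h))^{-2s/(s-1)}$, however the constraints are chosen.
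\item[(ii)] The edge $G=G_{\{1,2,3\}}$ has at least $N^n$ nodes. So the usual edge
inequality $h\sum_{x\in G}f(x)^2\le C(1+\log(H/h))\|f\|_{H^1(\Omega_i)}^2$, cf.
\cite[Section 4.6]{TW}, fails already for $f=1$. Regularity of the edges is a hypothesis of
its own, which does not follow from Lipschitz regularity of all subdomains.
\item[(iii)] The statement is asymptotic. The ratio $K$ in our construction is very large,
and we make no claim about mesh sizes used in practice.
\end{enumerate}
\end{remark}

\subsection{Two-sided estimates in terms of the trace constant}

We return to a general $\varepsilon$-uniform partition and fix a method. We use the
coefficient scaling
\begin{equation}\label{E:scaling}
Ew=\sum_{j\in L}\frac{\rho_j}{\rho_L}\,w_j\quad\text{on }G_L,\qquad
\rho_L=\sum_{j\in L}\rho_j,
\end{equation}
and one average $\ell_G$ for each class $G=G_L$. For edges and vertices, $\ell_G$ is the
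arithmetic mean of the nodal values. For a face we put
\[
b_G(f,f')=\sum_{i\in L}\int_{\Omega_i}\nabla\mathcal H_i^Gf\cdot\nabla\mathcal H_i^Gf'\,dx,
\qquad\ell_G(f)=\frac{b_G(f,1)}{b_G(1,1)},
\]
and use the arithmetic mean if $b_G(1,1)=0$. The weights of this average are obtained from
one Dirichlet solve in each of the two subdomains. Let
\begin{equation}\label{E:primal}
\Wt=\{w\in W:\ \ell_G(w_i-w_j)=0\text{ for all classes }G=G_L\text{ and }i,j\in L\}.
\end{equation}
Since $\ell_G(1)=1$, the elements of $\Wt$ with zero energy are global constants.

We say that the mesh \emph{resolves the faces} if, for each mesh triangle shared by two
subdomains $\Omega_j$ and $\Omega_k$, at least two nodes of $G_{\{j,k\}}$ lie within
distance $h/\varepsilon$ of it. This can always be achieved by a fixed refinement that
creates two nodes in the interior of every triangle.

\begin{theorem}\label{T:twosided}
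Let the partition be $\varepsilon$-uniform at scale $H$, and let $E$ and $\Wt$ be given by
\eqref{E:scaling} and \eqref{E:primal}.
\begin{enumerate}
\item[(i)] For both boundary conditions and all coefficients $\rho_i$ we have
$\kappa\le\lambda_{\max}\le C\Lambda$.
\item[(ii)] In the natural case, if $\rho\equiv1$ and the mesh resolves the faces, then
$\kappa\ge c\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i), let $w\in\Wt$, $G=G_L$ and $i,j\in L$. We claim that
\begin{equation}\label{E:jump}
\|\nabla\mathcal H_i^G(w_i-w_j)\|_{\Omega_i}^2\le
C\Lambda\bigl(\|\nabla w_i\|_{\Omega_i}^2+\|\nabla w_j\|_{\Omega_j}^2\bigr).
\end{equation}
Let $f=w_i^*-w_j^*$, with the extensions from Lemma~\ref{L:extension}~(ii). On $G$ the
functions $f$ and $w_i-w_j$ differ by a constant. If $G$ is a face, then $w_i-w_j$ is
$b_G$-orthogonal to the constants. So the left-hand side of \eqref{E:jump} is at most
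$b_G(f,f)$, and Lemmas~\ref{L:cutoff} and~\ref{L:extension} give \eqref{E:jump}. If
$\#L\ge3$, then $w_i-w_j$ has arithmetic mean zero on $G$, and $\delta\le h$ on all
elements that touch $G$. Comparing with the extension by zero, we bound the left-hand side
of \eqref{E:jump} by
\[
Ch\sum_{x\in G}(w_i-w_j)(x)^2\le Ch\sum_{x\in G}f(x)^2\le C\int_{\Omega_i}f^2\,d\mu,
\]
and Lemma~\ref{L:extension} applies again.

On $\overline\Omega_i$ we have
\[
w_i-Ew=\sum_{L\ni i}\ \sum_{j\in L}\frac{\rho_j}{\rho_L}\,\mathcal H_i^{G_L}(w_i-w_j).
\]
By Remark~\ref{R:standard}~(ii) each subdomain has at most $C$ neighbors, so this sum has at
most $C$ terms. Since $\rho_i(\rho_j/\rho_L)^2\le\min\{\rho_i,\rho_j\}$, estimate
\eqref{E:jump} yields $a(w-Ew)\le C\Lambda\,a(w)$. This proves (i).

For (ii) we first show that $\lambda_{\min}\le C$. Take two nodes $p\ne p'$ of one face
$G_{\{j,k\}}$ with $|p-p'|\le Ch$. Let $u\in\Wh$ equal $1$ at $p$ and $0$ at the other
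interface nodes, so that $a(u)\le Ch$. For $w=Ru$ the function $w_j^*+w_k^*$ changes by $2$
between $p'$ and $p$. Its Dirichlet integral is therefore at least $ch$, and
Lemma~\ref{L:extension} gives $a(Ru)\ge ch$. Now \eqref{E:abstract} implies
$\lambda_{\min}\le C$.

It remains to show that $\Lambda\le C\lambda_{\max}$. Let $i$ and $V$ be as in
Lemma~\ref{L:subspace}, and let $\mathcal J$ be the set of labels $j$ with
$d(\Omega_j,\Omega_i)\le4H$. For $v\in V$ and $j\in\mathcal J$, let $w^{(j)}\in W$ have as
its $j$-th component the discrete harmonic function with the interface values of $\Pi v$,
and let its other components vanish. The requirement that $w^{(j)}\in\Wt$ for all
$j\in\mathcal J$ consists of at most $C$ linear conditions on $v$. Choosing the dimension of
$V$ larger than this bound, we find $v\in V$ that satisfies them, with
\begin{equation}\label{E:extremal}
\|\nabla v\|=1,\qquad\int_{\Omega_i}v^2\,d\mu\ge c(\Lambda-1).
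\end{equation}
Put $f=\Pi v$ and $z_j=Ew^{(j)}$. For $x\in D$ let $g(x)$ be the essential supremum of
$|\nabla f|+\sum_{j\in\mathcal J}|\nabla z_j|$ over $D\cap B(x,4h/\varepsilon)$, and let
$g=0$ outside $D$. The gradients are constant on elements, so \eqref{E:abstract} and
Lemma~\ref{L:extension}~(i) give
\begin{equation}\label{E:g}
\|g\|^2\le C\|\nabla f\|_D^2+C\sum_{j\in\mathcal J}\|\nabla z_j\|_D^2\le C\lambda_{\max}.
\end{equation}
We claim that for almost every $x\in\Omega_i$ with $r:=h+\delta(x)\le2H$,
\begin{equation}\label{E:pointwise}
|f(x)|\le Cr\,\mathcal Mg(x),
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator.

Let $x$ lie in the interior of an element. By Remark~\ref{R:standard}~(ii), two different
subdomains other than $\Omega_i$ contain balls $B_1,B_2\subset B(x,2r)$ of radius $cr$ and at
distance at least $cr$ from $x$. For almost all $y_1\in B_1$ and $y_2\in B_2$ the path
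$\sigma=[y_1,x]\cup[x,y_2]$, which lies in $D$, avoids the edges of the mesh. It visits three
subdomains, so it crosses a triangle shared by $\Omega_j,\Omega_k$ and a triangle shared by
$\Omega_{j'},\Omega_{k'}$, where $\{j,k\}\ne\{j',k'\}$. All these labels are in $\mathcal J$,
and we may assume $j\notin\{j',k'\}$. There are nodes $p\in G_{\{j,k\}}$ and
$p'\in G_{\{j',k'\}}$ within distance $2h/\varepsilon$ of the two crossing points. By
\eqref{E:scaling} we have $z_j(p)=f(p)/2$ and $z_j(p')=0$. Hence
\[
|f(x)|\le|f(x)-f(p)|+2|z_j(p)-z_j(p')|\le C\int_\sigma g\,ds.
\]
Here the short segments from $\sigma$ to $p$ and $p'$ are accounted for by the supremum in the
definition of $g$, because $\sigma$ has length at least $ch$ within distance $h$ of each
crossing point. Averaging over $y_1$ and $y_2$ in polar coordinates centered at $x$ gives
\[
|f(x)|\le C\int_{B(x,2r)}\frac{g(y)}{|x-y|^2}\,dy\le Cr\,\mathcal Mg(x),
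\]
which is \eqref{E:pointwise}.

On the part of $\Omega_i$ where $h+\delta\le2H$, the integral of $v^2$ against $\mu$ is at
most $C+C\|\mathcal Mg\|^2\le C\lambda_{\max}$. This follows from Lemma~\ref{L:extension}~(i),
\eqref{E:pointwise}, the maximal theorem and \eqref{E:g}. On the remaining part it is at most
$H^{-2}\|v\|_{\Omega_i}^2\le C\|v\|_{L^6}^2\le C$. Comparison with \eqref{E:extremal} completes
the proof.
\end{proof}

Combining Theorem~\ref{T:twosided} with Remark~\ref{R:capacity} and
Proposition~\ref{P:scaling}, we obtain a criterion for \eqref{E:polylog} and a counterpart of
Theorem~\ref{T:failure}.

\begin{corollary}\label{C:final}
Let $E$ and $\Wt$ be given by \eqref{E:scaling} and \eqref{E:primal}.
\begin{enumerate}
\item[(i)] Consider a family of problems as in Theorem~\ref{T:twosided}~(ii), with a common
$\varepsilon$. The bound \eqref{E:polylog} holds with one constant for the whole family if and
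only if there is $C'$ such that
\[
\mu(A)\le C'\bigl(1+\log(H/h)\bigr)^2\capa(A)
\]
for all members of the family and all compact sets $A$ contained in a subdomain.
\item[(ii)] For every partition that is $\varepsilon$-Lipschitz at scale $H$, both boundary
conditions and all coefficients $\rho_i$, the condition numbers of BDDC and FETI-DP are at most
$C(H/h)^{1-\gamma}$. Here $C$ and $\gamma>0$ depend only on $\varepsilon$.
\end{enumerate}
\end{corollary}

\end{document}
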